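\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\FN}{\mathfrak{N}}
\newcommand{\FR}{\mathfrak{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ofm}{\overline{\mathfrak{m}}}
\newcommand{\Zmin}{Z_{\min}}
\newcommand{\val}{\mathrm{val}}
\DeclareMathOperator{\dv}{div}

\title[Minimal generic curves on quotient singularities]
{The delta invariant of minimal generic curves on quotient singularities: a short proof}
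\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(C,0)$ be a minimal generic curve with $r$ branches on a quotient surface singularity.
Cogolludo-Agust\'in, L\'aszl\'o, Mart\'in-Morales and N\'emethi showed that $\delta(C)$ is $r-1$ or $r$,
and determined the value from the resolution graph. We give a short proof, by counting two-forms according to their
pole order along the central curve. The two exceptional cases of the formula come out of three inequalities.

We also correct the description of the analytic type of $(C,0)$ when $\delta(C)=r$.
\end{abstract}

\maketitle

\section{Introduction}

Each nontrivial divisor class of a rational surface singularity $(X,0)$ contains distinguished reduced curves,
called \emph{minimal generic}. Their strict transforms are unions of transversal discs, and their total transforms have the
smallest possible exceptional part. This note concerns the delta invariant of such a curve $(C,0)$.

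A reduced curve germ with $r$ branches has $\delta(C)=r-1+\varepsilon(C)$ with $\varepsilon(C)\geq 0$, and
$\varepsilon(C)$ vanishes only for the union of the coordinate axes of $\CC^r$.
Cogolludo-Agust\'in and Mart\'in-Morales \cite{CM} found that $\varepsilon(C)=0$ for minimal generic curves on cyclic quotients;
see \cite{tuples} for an extension to other curves on these surfaces.
With L\'aszl\'o and N\'emethi they then proved that $\varepsilon(C)\leq 1$ on every quotient singularity, and they gave a formula for
$\varepsilon(C)$ with two exceptional cases \cite[Theorem~5.1]{CLMN}.

As far as we know, theirs is the only proof available for non-cyclic quotients.
It identifies $\delta(C)$ with a value of the counting function of the topological Poincar\'e series, using \cite{kappa1,kappa2} and the
Campillo--Delgado--Gusein-Zade identity. A surgery formula and the cyclic case turn this value into a sum of quasi-linear terms.
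The sum is then estimated family by family, and on two remaining graphs it is computed for each of the $18$ nonzero classes.

The proof given here uses Serre duality, two standard properties of rational singularities, and the shape of the graph of a quotient singularity.
The number $\varepsilon(C)$ counts two-forms with a simple pole along $C$, modulo logarithmic ones.
By minimality, a form which is logarithmic along the nodes of the graph is logarithmic everywhere.
This settles the cyclic case, where there are no nodes. For a star-shaped graph, the filtration by pole order along the node gives the sum
of \cite{CLMN} directly. Finally, if its $t$-th term is nonzero for some $t\geq 2$, we test minimality at $t-1$, $t+1$ and $t-2$.
These three tests determine $t$, the graph and the class of the curve, and they leave exactly the two exceptional cases.

The reduction to the nodes (Lemma~\ref{lem:nodes}) and the three tests (Lemma~\ref{lem:three}) are what shortens the argument.
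The other steps are versions of known facts, which we credit where they appear and prove in full.

One clause of \cite[Theorem~5.1]{CLMN} has to be amended (we refer throughout to the arXiv version).
It asserts that a minimal generic curve with $\varepsilon(C)=1$ has type $R^{r-1}_r$. Example~\ref{ex:counter} shows that this can fail.
The correct statement is that the curve is the transversal union of some $R^{m-1}_m$ with $r-m$ coordinate axes, and we compute $m$.
The formula for $\delta(C)$ is unaffected.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:cyclic} expresses $\varepsilon(C)$ by two-forms and treats cyclic quotients.
Section~\ref{sec:star} deals with rational star-shaped graphs. The main theorem is stated in section~\ref{sec:quotient}
and proved in section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rational surface singularities}
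A general reference for this material is \cite{NBook}.

\subsubsection{\bf The resolution and its lattices}
Let $\tX\to X$ be the minimal resolution of a complex rational surface singularity $(X,0)$.
We regard $\tX$ as a germ along the exceptional curve $E=\sum_vE_v$, which is a normal crossing tree of smooth rational curves with $E_v^2\leq-2$.
If $K$ is a canonical divisor of $\tX$ and $\val_v$ is the valency of $v$ in the dual graph, then adjunction gives
\begin{equation}\label{eq:adj}
(K,E_v)=-E_v^2-2\geq 0,\qquad (K+E,E_v)=\val_v-2.
\end{equation}
A vertex with $\val_v\geq 3$ is a \emph{node}. A divisor $D$ is \emph{nef} if $(D,E_v)\geq0$ for all $v$.

Put $L=\bigoplus_v\ZZ E_v$ and $L'=\bigoplus_v\ZZ E_v^*\subset L\otimes\QQ$, where $(E_u^*,E_v)=-\delta_{u,v}$.
Cycles are ordered by their $E_v$--coefficients. The Lipman cone $\cS'$ consists of those $s\in L'$ for which $-s$ is nef; they all satisfy $s\geq0$.
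For $h\in H=L'/L$, the least element of $\cS'$ of class $h$ is denoted by $s_h$.
The least nonzero element of $\cS'\cap L$ is the fundamental cycle $\Zmin\geq E$.

We use the following two consequences of rationality \cite[Theorem~12.1]{Lipman}.
\begin{enumerate}
\item[(L1)] Divisors on $\tX$ with the same degree on every $E_v$ are linearly equivalent.
\item[(L2)] If $D$ is nef, then $H^1(\tX,\cO(D))=0$.
\end{enumerate}

\subsubsection{\bf Polar cycles}
For a divisor $D$ on $\tX$, let $H^0(D)$ be the space of meromorphic functions $f$ with $\dv f+D\geq0$, and set
\[
M(D)=\bigcup_{\ell\in L}H^0(D+\ell).
\]
These are the sections of $\cO(D)$ with arbitrary poles along $E$. For $0\neq f\in M(D)$ write $\dv f+D=B-\ell$, where $\ell\in L$ and
$B$ is effective without exceptional components. We call $\ell$ the \emph{polar cycle} of $f$; its coefficients may be negative.
Note that $f\in H^0(D)$ if and only if $\ell\leq0$, and that $D+\ell\sim B$ is always nef.

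\subsection{Minimal generic curves}

\begin{dfn}[\cite{CM,CLMN}]
Let $0\neq h\in H$. A reduced curve $(C,0)\subset(X,0)$ is a \emph{minimal generic} $h$--curve if its strict transform $\tC$ is a
disjoint union of smooth discs transversal to $E$, and $(\tC+s_h,E_v)=0$ for all $v$.
\end{dfn}

If $\ell\in L$ and $\tC+\ell$ is nef, then $s_h-\ell$ is an element of $\cS'$ of class $h$. Thus minimality says that
\begin{equation}\label{eq:min}
\ell\in L,\quad \tC+\ell\ \text{ nef}\qquad\Longrightarrow\qquad \ell\leq0 .
\end{equation}
Applied to polar cycles, this gives
\begin{equation}\label{eq:full}
M(\tC)=H^0(\tC).
\end{equation}
(This reflects the fact that $\cO(\tC)$ is a full sheaf, cf.\ \cite{Esnault} and \cite[Theorem~3.1]{NR}.)

\subsection{Abstract curve germs}\label{ss:curves}
Let $(C,0)$ be a reduced curve germ with $r=r(C)$ branches, and let $\fm$ be the maximal ideal of $\cO_{C,0}$.
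Write $\overline{\cO}=\bigoplus_{j=1}^r\CC\{z_j\}$ for the normalization and $\ofm=\bigoplus_j z_j\CC\{z_j\}$.
Then $\ofm^n\subset\fm$ for $n\gg0$. We set
\[
\delta(C)=\dim\overline{\cO}/\cO_{C,0},\qquad \varepsilon(C)=\dim\ofm/\fm=\delta(C)-r+1 .
\]
So $\varepsilon(C)=0$ means that $\fm=\ofm$, that is, $C$ is the union $R_r^r$ of the axes of $\CC^r$.

For $1\leq m\leq r$ let $R_{r,m}$ be the germ with
\[
\fm=\{(f_1,\dots,f_r)\in\ofm \mid f_1'(0)+\dots+f_m'(0)=0\}.
\]
The germ $R_{r,r}$ is called $R_r^{r-1}$ in \cite{CLMN}. It is the cusp for $r=1$, the tacnode for $r=2$, and $r$ general lines through
$0\in\CC^{r-1}$ for $r\geq3$. In general $R_{r,m}$ is the union of $R_m^{m-1}$ and $R_{r-m}^{r-m}$, placed in complementary linear subspaces.
The next lemma is well known, cf.\ \cite{Greuel} and \cite[Appendix~A]{Smyth}.

\begin{lemma}\label{lem:type}
If $\varepsilon(C)=1$, then $(C,0)\cong R_{r,m}$ for some $1\leq m\leq r$.
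\end{lemma}

\begin{proof}
If the hyperplane $\fm\subset\ofm$ did not contain $\ofm^2$, we would have $\ofm=\fm+\ofm^2$.
Taking powers would give $\ofm^n\subset\fm+\ofm^{n+1}$ for all $n\geq1$, hence $\ofm=\fm$.
Therefore $\fm$ is defined by a nontrivial equation $\sum_jc_jf_j'(0)=0$. Now rescale and reorder the $z_j$.
\end{proof}

\section{Logarithmic forms and cyclic quotient singularities}\label{sec:cyclic}

From now on $(C,0)$ is a minimal generic $h$--curve with $r$ branches on a rational singularity $(X,0)$, and
\[
A=K+E+\tC .
\]
Thus $H^0(A)$ is the space of two-forms with logarithmic poles along $E+\tC$, while in $M(A)$ the poles along $E$ are unrestricted.
The following statement is a variant of the equality of the delta and kappa invariants \cite[Theorem~1.2]{kappa1}.

\begin{prop}\label{prop:forms}
$\varepsilon(C)=\dim M(A)/H^0(A)$.
\end{prop}

\begin{proof}
Let $0<Z\in L$. The divisor $K+\tC$ is nef, so (L2) and Serre duality on $Z$ give
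\[
H^0(K+\tC+Z)/H^0(K+\tC)\cong H^0(\cO_Z(K+Z+\tC))\cong H^1(\cO_Z(-\tC))^* .
\]
By rationality $H^1(\cO_Z)=0$, so $H^1(\cO_Z(-\tC))$ is the cokernel of the restriction map
\[
H^0(\cO_Z)\longrightarrow H^0(\cO_{Z\cap\tC}).
\]
For $Z=E$ this is the diagonal map $\CC\to\CC^r$. Hence $\dim H^0(A)/H^0(K+\tC)=r-1$.

For $Z=n\Zmin$, the ring $\cO_{X,0}$ maps onto $H^0(\cO_Z)$, by (L2) applied to $-Z$. Since $\tC$ is the normalization of $C$,
the cokernel is $\overline{\cO}/(\cO_{C,0}+I)$, where $I\subset\ofm^n$ is the ideal of $Z\cap\tC$.
For $n\gg0$ it has dimension $\delta(C)$. Hence $\dim M(A)/H^0(K+\tC)=\delta(C)$, and the claim follows by subtraction.
\end{proof}

\begin{lemma}\label{lem:nodes}
Let $\ell$ be the polar cycle of some $0\neq f\in M(A)$. If $\ell_v\leq0$ for every node $v$, then $f\in H^0(A)$.
\end{lemma}

\begin{proof}
Put $\ell^+=\sum_v\max\{0,\ell_v\}E_v$. By \eqref{eq:min} it suffices to show that $(\tC+\ell^+,E_v)\geq0$ for all $v$.
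This is clear if $\ell_v\leq0$. If $\ell_v>0$, then $v$ is not a node, and $E_v$ is not a component of the effective cycle $\ell^+-\ell$.
So by \eqref{eq:adj}
\[
(\tC+\ell^+,E_v)=(A+\ell,E_v)+(2-\val_v)+(\ell^+-\ell,E_v)
\]
is a sum of three nonnegative terms.
\end{proof}

The graph of a cyclic quotient has no nodes, so in that case $M(A)=H^0(A)$.

\begin{cor}[\cite{CM}]\label{cor:cyclic}
If $(X,0)$ is a cyclic quotient singularity, then $\varepsilon(C)=0$.
\end{cor}

\section{The delta invariant for rational star-shaped graphs}\label{sec:star}

\subsection{Seifert invariants}
Assume that the graph has a single node $E_0$, with $E_0^2=-k$ and with $\nu$ legs.
Let $E_{i,1},\dots,E_{i,s_i}$ be the curves of the $i$-th leg, starting next to $E_0$, and write $E_{i,j}^2=-k_{i,j}$.
Define integers $n_{i,j}$ by
\[
n_{i,s_i+1}=0,\qquad n_{i,s_i}=1,\qquad n_{i,j-1}=k_{i,j}n_{i,j}-n_{i,j+1}\quad(1\leq j\leq s_i),
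\]
and put $d_i=n_{i,0}$, $q_i=n_{i,1}$. Then $0<q_i<d_i$ are coprime, and $d_i/q_i$ is the Hirzebruch--Jung continued fraction
$[k_{i,1},\dots,k_{i,s_i}]$. The graph is denoted by $(-k;(d_i,q_i)_{i=1}^\nu)$.
By the recursion, the cycle $W_i=\sum_{j=1}^{s_i}n_{i,j}E_{i,j}$ satisfies
\begin{equation}\label{eq:W}
(W_i,E_0)=q_i,\qquad (W_i,E_{i,1})=-d_i,\qquad (W_i,E_v)=0\ \text{ for all other } v .
\end{equation}
Write $s_h=a_0E_0^*+\sum_{i,j}a_{i,j}E_{i,j}^*$, so that $\tC$ has $a_0$ discs on $E_0$ and $a_{i,j}$ discs on $E_{i,j}$. Set
\[
a_i=(\tC,W_i)=\sum_j n_{i,j}a_{i,j}\geq0\qquad(1\leq i\leq\nu).
\]
In the terminology of \cite{CLMN}, the numbers $a_0,\dots,a_\nu$ are the coefficients of the reduced transform of $s_h$.
The $E_0$--coefficient of $s_h$ is denoted by $s_{h,0}$.

\subsection{The filtration by pole order along the node}
Let $M_t(D)\subset M(D)$ be the subspace formed by $0$ and the elements whose polar cycle has $E_0$--coefficient at most $t$. Put
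\[
\phi(D)=1+(D,E_0)+\sum_{i=1}^\nu\Big\lfloor\frac{(D,W_i)}{d_i}\Big\rfloor .
\]
The next lemma is a form of the Dolgachev--Pinkham--Demazure formula, cf.\ \cite{Pinkham} and \cite[Section~6]{LN}.

\begin{lemma}\label{lem:graded}
For every divisor $D$ and every $t\in\ZZ$ one has
\[
\dim M_t(D)/M_{t-1}(D)=\max\{0,\phi(D+tE_0)\}.
\]
\end{lemma}

\begin{proof}
Replacing $D$ by $D+tE_0$, we may assume that $t=0$. Adding a multiple of some $E_{i,j}$ to $D$ changes neither side; for the right side
use \eqref{eq:W}. By adding a multiple of $E_{i,1}$ we arrange that $0\leq(D,W_i)<d_i$.
By adding multiples of $E_{i,2},\dots,E_{i,s_i}$, in this order, we then arrange that $(D,E_{i,j})=0$ for $j<s_i$, without changing $(D,W_i)$.
Now $(D,E_{i,s_i})=(D,W_i)\geq0$ for all $i$, and the right side equals $h^0(\cO_{E_0}(D))$.

The polar cycle $\ell$ of any $0\neq f\in M_0(D)$ satisfies
\[
0\leq(D+\ell,W_i)=(D,W_i)+q_i\ell_0-d_i\ell_{i,1}<d_i(1-\ell_{i,1}),
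\]
so $\ell_{i,1}\leq0$. Thus $f$ is a holomorphic section of $\cO(D)$ near $E_0$, and restriction defines a linear map
$M_0(D)\to H^0(\cO_{E_0}(D))$ with kernel $M_{-1}(D)$.

To see that it is onto we may assume that $b=(D,E_0)\geq0$, so that $D$ is nef. Given $b$ general points of $E_0$, by (L1) the divisor $D$ is
linearly equivalent to a sum of transversal discs which meets $E_0$ exactly in these points.
So the image contains the general section of $\cO_{E_0}(D)$, and hence every section.
\end{proof}

\subsection{The delta invariant formula}
By \eqref{eq:adj} we have $(A,E_0)=a_0+\nu-2$ and $(A,W_i)=a_i-1$. Therefore
\begin{align*}
\FN(t)&:=\phi(A+tE_0)=\nu-1+a_0-kt+\sum_{i=1}^\nu\Big\lfloor\frac{q_it+a_i-1}{d_i}\Big\rfloor,\\
\FR(t)&:=\phi(\tC+tE_0)=1+a_0-kt+\sum_{i=1}^\nu\Big\lfloor\frac{q_it+a_i}{d_i}\Big\rfloor .
\end{align*}
These are the functions $\FN_{\widetilde{\mathbf a}}(-t)$ and $\FR_{\widetilde{\mathbf a}}(t)$ of \cite{CLMN}.
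The formula below corresponds to \cite[Theorem~4.5]{CLMN}, and the inequality is part of N\'emethi's description of the cycles $s_h$
\cite[Proposition~11.5]{NemOSZ}.

\begin{prop}\label{prop:sum}
One has $\varepsilon(C)=\sum_{t\geq1}\max\{0,\FN(t)\}$, and $\FR(t)\leq0$ for all $t\geq1$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:nodes} says that $M_0(A)=H^0(A)$. So the formula follows from Proposition~\ref{prop:forms} and Lemma~\ref{lem:graded} for $D=A$.
By \eqref{eq:full} we have $M_t(\tC)=M_{t-1}(\tC)$ for $t\geq1$. So the inequality follows from Lemma~\ref{lem:graded} for $D=\tC$.
\end{proof}

\section{Minimal generic curves on quotient singularities}\label{sec:quotient}

Quotient singularities are rational. The graph of a cyclic one is a string, and the graph of a non-cyclic one is star-shaped with
$\nu=3$ and $\sum_i1/d_i>1$ \cite{Brieskorn}. We order the legs so that $d_1\leq d_2\leq d_3$. Then
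\begin{equation}\label{eq:platonic}
d_1=2,\qquad\text{and either}\quad d_2=2,\quad\text{or}\quad d_2=3\ \text{ and }\ d_3\leq5 .
\end{equation}
The following is \cite[Theorem~5.1]{CLMN}, with its last clause corrected.

\begin{thm}\label{thm:main}
Let $(C,0)$ be a minimal generic $h$--curve with $r$ branches on a quotient singularity $(X,0)$.
Then $\delta(C)=r-1+\varepsilon(C)$ with $\varepsilon(C)\in\{0,1\}$. More precisely:
\begin{enumerate}
\item[(a)] $\varepsilon(C)=0$ if $(X,0)$ is cyclic, $\mathbb E_6$ or $\mathbb E_7$, or if $s_{h,0}\leq1$;
\item[(b)] $\varepsilon(C)=1$ if the graph is $(-2;(2,1),(3,2),(5,2))$ and $s_h=E_{1,1}^*+E_{3,1}^*$;
\item[(c)] $\varepsilon(C)=1$ if the graph is $(-2;(2,1),(3,2),(5,3))$ and $s_h=E_{1,1}^*$;
\item[(d)] in all other cases
\[
\varepsilon(C)=\FN(1)=2+a_0-k+\sum_{i=1}^3\Big\lfloor\frac{q_i+a_i-1}{d_i}\Big\rfloor .
\]
\end{enumerate}
If $\varepsilon(C)=0$, then $(C,0)\cong R_r^r$. If $\varepsilon(C)=1$, then $(C,0)\cong R_{r,m}$ for some $1\leq m\leq r$.
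\end{thm}

The number $m$ is computed in \S\ref{ss:type}. The statement in \cite{CLMN} has $m=r$ in all cases, but smaller values occur.

\begin{exam}\label{ex:counter}
Take the graph $(-2;(2,1),(2,1),(4,1))$ and the cycle
\[
s=E_0^*+E_{3,1}^*=\tfrac53E_0+\tfrac56E_{1,1}+\tfrac56E_{2,1}+\tfrac23E_{3,1}.
\]
The only smaller effective cycle in its class $h$ is $s-E_0$. It is not in $\cS'$, because $(s-E_0,E_0)=1$. Hence $s=s_h$.
A minimal generic $h$--curve has $r=2$ and $\varepsilon(C)=\FN(1)=1$.
Since $\Zmin=E+E_0$, every function vanishing at $0\in X$ vanishes at least twice along $E_0$.
So the branch whose strict transform meets $E_0$ is singular, and $C$ is not the tacnode $R_2^1$.
It is $R_{2,1}$, a cusp together with a line transversal to its plane.
\end{exam}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The assertions on the analytic type were proved in \S\ref{ss:curves}, and the cyclic case is Corollary~\ref{cor:cyclic}.
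So let $(X,0)$ be a non-cyclic quotient singularity.

\subsection{Preliminary remarks}
Fix $t\geq1$, and let $\rho_i\in[0,d_i)$ be the remainder of $q_it+a_i$ modulo $d_i$. Since $\nu=3$, we have, as in \cite[\S5.2]{CLMN},
\[
\FN(t)=\FR(t)+1-\#\{i \mid \rho_i=0\}.
\]
As $\FR(t)\leq0$, it follows that $\FN(t)\leq1$, with equality exactly when $\FR(t)=0$ and all $\rho_i\geq1$.
In that case we say that $t$ \emph{contributes}. By Proposition~\ref{prop:sum}, $\varepsilon(C)$ is the number of contributing integers $t\geq1$.
If $t$ contributes, then $\FR(t)=0$ gives
\begin{equation}\label{eq:shift}
\FR(t+j)=-kj+\sum_{i=1}^3\Big\lfloor\frac{\rho_i+jq_i}{d_i}\Big\rfloor\qquad\text{for all } j\in\ZZ .
\end{equation}

\subsection{The exceptional cases}

\begin{lemma}\label{lem:three}
If some $t\geq2$ contributes, then $t=2$ and we are in case {\rm(b)} or {\rm(c)}.
\end{lemma}

\begin{proof}
Since $d_1=2$, we have $\rho_1=q_1=1$. We use \eqref{eq:shift} three times. First,
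\[
0\geq\FR(t-1)=k-\#\{i \mid \rho_i<q_i\}.
\]
As $k\geq2$, this forces $k=2$ and $1\leq\rho_i<q_i<d_i$ for $i=2,3$. By \eqref{eq:platonic} we get
$(\rho_2,q_2,d_2)=(1,2,3)$ and $d_3\leq5$. Next,
\[
0\geq\FR(t+1)=-2+1+1+\lfloor(\rho_3+q_3)/d_3\rfloor ,
\]
so $\rho_3+q_3<d_3\leq5$. Since $1\leq\rho_3<q_3$ and $\gcd(q_3,d_3)=1$, we get $\rho_3=1$, $q_3\in\{2,3\}$ and $d_3=5$. Finally,
\[
\FR(t-2)=4-1-1-1=1>0,
\]
so $t=2$.

It remains to read off $s_h$. The equality $\FR(0)=1$ says that $a_0=0$ and $a_i<d_i$ for $i=1,2,3$. Also $2q_i+a_i\equiv\rho_i=1\pmod{d_i}$. Hence
\begin{equation}\label{eq:exc}
(a_0,a_1,a_2,a_3)=\begin{cases}(0,1,0,2)&\text{if } q_3=2,\\ (0,1,0,0)&\text{if } q_3=3.\end{cases}
\end{equation}
The second line is case (c). In the first line the third leg is $5/2=[3,2]$, and $2a_{3,1}+a_{3,2}=2$.
If $a_{3,2}=2$, then $\tC+E_{3,2}$ is nef, contrary to \eqref{eq:min}. So $a_{3,1}=1$ and $a_{3,2}=0$, which is case (b).
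\end{proof}

Conversely, in cases (b) and (c) the $a_i$ are given by \eqref{eq:exc}. In both cases the numbers $2q_i+a_i$ are $3,4,6$.
So at $t=2$ all remainders are $1$ and $\FR(2)=0$, that is, $t=2$ contributes.
On the other hand $t=1$ does not, because $d_1$ divides $q_1+a_1$. Together with Lemma~\ref{lem:three} this proves
\begin{equation}\label{eq:final}
\varepsilon(C)=\begin{cases}1&\text{in cases (b) and (c)},\\ \max\{0,\FN(1)\}&\text{otherwise}.\end{cases}
\end{equation}
In particular $\varepsilon(C)\in\{0,1\}$.

\subsection{The remaining cases}
We now rewrite \eqref{eq:final} in the form (a) and (d).
For $\mathbb E_6$ and $\mathbb E_7$ one has $k=2$ and $q_i=d_i-1$. A contributing $t$ would give $\FR(t+1)=-2+3>0$ by \eqref{eq:shift},
so $\varepsilon(C)=0$.

By \eqref{eq:W}, the rational cycle $W=E_0+\sum_iW_i/d_i$ is orthogonal to all $E_{i,j}$. Hence $e:=(W,E_0)=(W,W)$ is negative, and
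$(\tC,W)=-(s_h,W)=|e|\,s_{h,0}$. Therefore
\[
\sigma:=a_0-k+\sum_i\frac{q_i+a_i}{d_i}=(\tC+E_0,W)=|e|\,(s_{h,0}-1).
\]
For integers $x$ and $d\geq1$ one has $x/d-1\leq\lfloor(x-1)/d\rfloor\leq x/d-1/d$. Since $\sum_i1/d_i>1$, this yields
\[
\sigma-1\leq\FN(1)<\sigma+1 .
\]
If $s_{h,0}\leq1$, then $\sigma\leq0$ and $\FN(1)\leq0$. We are then not in case (b) or (c), where $\sigma$ is $7/15$ and $4/15$ respectively,
so \eqref{eq:final} gives (a). If $s_{h,0}>1$, then $\sigma>0$ and $\FN(1)\geq0$, so \eqref{eq:final} gives (d).
The theorem is proved. \qed

\subsection{The analytic type}\label{ss:type}
As a complement we determine $m$ when $(C,0)\cong R_{r,m}$. If $r=1$, then $m=1$.
For $r\geq2$, let $t$ be the unique contributing integer and let $\rho_i$ be its remainders. We claim that
\[
m=a_0+\sum_{(i,j)\,:\ n_{i,j}\geq\rho_i}a_{i,j}.
\]
Indeed, by the definition of $R_{r,m}$, exactly $m$ branches have the property that deleting one of them leaves a curve $C'$ with $\varepsilon(C')=0$.
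Condition \eqref{eq:min} passes to subcurves, so deleting any branch leaves a minimal generic curve, to which Proposition~\ref{prop:sum} applies.
Deleting a disc on $E_0$ lowers $a_0$ by $1$, and deleting a disc on $E_{i,j}$ lowers $a_i$ by $n_{i,j}$.
No value of $\FN$ increases, so $\varepsilon(C')=0$ if and only if $\FN(t)$ drops.
This always happens in the first case, and in the second it happens exactly when $n_{i,j}\geq\rho_i$.

\begin{thebibliography}{99}

\bibitem{Brieskorn}
E.~Brieskorn, \emph{Rationale Singularit\"aten komplexer Fl\"achen}, Invent. Math. \textbf{4} (1968), 336--358.

\bibitem{kappa1}
J.I.~Cogolludo-Agust\'in, T.~L\'aszl\'o, J.~Mart\'in-Morales and A.~N\'emethi,
\emph{Delta invariant of curves on rational surfaces I. The analytic approach}, arXiv:1911.07539.

\bibitem{kappa2}
\bysame, \emph{The delta invariant of curves on rational surfaces II: Poincar\'e series and topological aspects}, arXiv:2003.07110.

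\bibitem{CLMN}
\bysame, \emph{Local invariants of minimal generic curves on rational surfaces},
Contemp. Math. \textbf{778} (2022), 231--258; arXiv:2005.10155.

\bibitem{tuples}
\bysame, \emph{Ordinary $r$--tuples in cyclic quotient surface singularities}, arXiv:2410.15878.

\bibitem{CM}
J.I.~Cogolludo-Agust\'in and J.~Mart\'in-Morales,
\emph{The correction term for the Riemann--Roch formula of cyclic quotient singularities and associated invariants},
Rev. Mat. Complut. \textbf{32} (2019), 419--450.

\bibitem{Esnault}
H.~Esnault, \emph{Reflexive modules on quotient surface singularities}, J. Reine Angew. Math. \textbf{362} (1985), 63--71.

\bibitem{Greuel}
G.-M.~Greuel, \emph{On deformation of curves and a formula of Deligne}, Algebraic geometry (La R\'abida, 1981),
Lecture Notes in Math. \textbf{961}, Springer, 1982, 141--168.

\bibitem{LN}
T.~L\'aszl\'o and A.~N\'emethi, \emph{Ehrhart theory of polytopes and Seiberg--Witten invariants of plumbed 3--manifolds},
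Geom. Topol. \textbf{18} (2014), 717--778.

\bibitem{Lipman}
J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization},
Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

\bibitem{NemOSZ}
A.~N\'emethi, \emph{On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed 3--manifolds}, Geom. Topol. \textbf{9} (2005), 991--1042.

\bibitem{NBook}
\bysame, \emph{Normal surface singularities}, Ergeb. Math. Grenzgeb. (3) \textbf{74}, Springer, 2022.

\bibitem{NR}
A.~N\'emethi and A.~Romano-Vel\'azquez,
\emph{The classification of reflexive modules of rank one over rational and minimally elliptic singularities}, arXiv:2302.08768.

\bibitem{Pinkham}
H.~Pinkham, \emph{Normal surface singularities with $\CC^*$ action}, Math. Ann. \textbf{227} (1977), 183--193.

\bibitem{Smyth}
D.I.~Smyth, \emph{Modular compactifications of the space of pointed elliptic curves I},
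Compos. Math. \textbf{147} (2011), 877--913; arXiv:0808.0177.

\end{thebibliography}

\end{document}
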